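\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,float}
\usepackage[ruled]{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\floatname{algorithm}{Protocol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Note}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\CCU}{\mathsf{PubCCU}}
\newcommand{\dep}{\mathsf{dep}}
\newcommand{\TV}{\Delta_{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\one}{\mathbf{1}}

\title{Interactive Communication with Contextual Uncertainty,\\ without Extra Rounds}
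\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{communication with contextual uncertainty}, Alice holds a function $f$ and an input $x$, Bob holds a nearby function $g$ and an input $y$, and Bob must output $g(x,y)$ with high probability over a known input distribution. Neither player sees the other's function. Ghazi, Komargodski, Kothari and Sudan (SODA 2016) showed that if the functions have $k$-bit \emph{one-way} protocols, then one message of $O(k(1+I))$ bits suffices, where $I$ is the mutual information of the inputs. Ghazi and Sudan (2017) asked whether $r$-round protocols likewise have efficient $r$-round uncertain counterparts. Already for $r=2$, they had neither a non-trivial protocol nor a separation beyond the one-way ones. We give both.
\begin{itemize}
\item For every $r$ and every input distribution, a $k$-bit $r$-round protocol can be replaced by a public-coin uncertain protocol with \emph{the same $r$ rounds} and $\mathrm{poly}(k,r)\cdot(1+I)$ bits. The error grows only by the distance between $f$ and $g$, plus an arbitrarily small constant. In fact, it is enough that Alice knows some good protocol and that Bob knows what he wants to compute.
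\item The constant-factor overhead of the one-way case is impossible for $r\ge2$. Under the \emph{uniform} distribution, we exhibit functions with $k$-bit two-round protocols whose uncertain complexity is $\Omega(k\sqrt{\log k}/\log\log k)$, even with public coins and any number of rounds.
\end{itemize}
In our protocol the players never agree on a function or on a protocol for it. Each keeps a private protocol, and they exchange sample inputs so as to make the two private transcripts independent, one round at a time.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

A short conversation usually rests on a large amount of background knowledge, and two people rarely have exactly the same background. The theory of communication amid uncertainty asks which parts of the shared background can be perturbed without destroying efficiency. In Yao's model \cite{Yao}, Canonne, Guruswami, Meka and Sudan \cite{CGMS} perturbed the shared randomness. Ghazi, Komargodski, Kothari and Sudan \cite{GKKS} perturbed the function being computed, and theirs is the model studied here.

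Fix a distribution $\mu$ on a finite set $\cX\times\cY$, and a class $\cF$ of pairs of Boolean functions on $\cX\times\cY$. Both are known to the players. An adversary picks $(f,g)\in\cF$, and then $(X,Y)$ is drawn from $\mu$. Alice sees $(f,X)$, Bob sees $(g,Y)$, and Bob should output $g(X,Y)$. We write $\CCU^{\mu}_{\epsilon}(\cF)$ for the least communication of a public-coin protocol that has error at most $\epsilon$ for every pair in $\cF$. We write $\CCU^{\mu,r}_{\epsilon}(\cF)$ when the protocol is limited to $r$ rounds, that is, to $r$ alternating messages of which the last goes to Bob. The usual $r$-round distributional complexity of a single function $g$ is denoted by $\CC^{\mu,r}_\epsilon(g)$. The class of interest is
\[
\cF^{\mu,r}_{k,\epsilon,\delta}\triangleq\big\{(f,g):\ \Delta_\mu(f,g)\le\delta,\ \ \CC^{\mu,r}_\epsilon(f)\le k,\ \ \CC^{\mu,r}_\epsilon(g)\le k\big\},
\]
where $\Delta_\mu(f,g)\triangleq\Pr_\mu[f\ne g]$. Throughout, $I\triangleq I(X;Y)$ is the mutual information of the inputs.

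For $r=1$, it was shown in \cite{GKKS} that error $\epsilon+2\delta+\theta$ is attainable with one message of $O_\theta(k(1+I))$ bits. Thus on product distributions, uncertainty costs only a constant factor. The same work proved an $\Omega(\sqrt I)$ lower bound for $k=1$. Ghazi and Sudan \cite{GS} proved a one-way lower bound of $\Omega(\sqrt{kI})$, and studied what happens with weaker forms of randomness.

The one-way protocol works because the purpose of Alice's message is clear: it has to describe the row $f(x,\cdot)$. The first message of an interactive protocol has no comparable description. Two close functions may have optimal protocols that look nothing alike, and agreeing on a common nearby function can cost exponentially more than sending the inputs \cite{GKKS}. Accordingly, \cite{GKKS} asked for a two-way analogue of their theorem. Ghazi and Sudan \cite[Open Questions]{GS} asked more precisely for a bound on the $r$-round uncertain communication in terms of $I$ and the $r$-round certain communication $k$. Making the protocols one-way gives the trivial bound $2^{O(k)}(1+I)$. We know of no published improvement on it, even for $r=2$ and $I=0$, and of no published lower bound that exploits interaction.

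\subsection{Our Contributions}

\paragraph*{Protocols That Preserve the Number of Rounds}
Our main result answers the question of \cite{GS} for every $r$ and every distribution. For a deterministic protocol $\Pi$, let $\Delta_\mu(\Pi,g)$ be the probability that its output differs from $g$.

\begin{theorem}[Round-preserving uncertain protocol]\label{th:main}
For every distribution $\mu$, positive integers $r,k$ and $\theta\in(0,1/2]$, there is an $r$-round public-coin protocol with $(rk/\theta)^{O(1/\theta^2)}\cdot(1+I)$ bits of communication and the following guarantee. If Alice is given any deterministic $r$-round $k$-bit protocol $\Pi$, and Bob is given any function $g$, then Bob outputs $g(X,Y)$ with error at most $\Delta_\mu(\Pi,g)+\theta$. In particular, for all $\epsilon,\delta\ge0$,
\[
\CCU^{\mu,r}_{\epsilon+\delta+\theta}\big(\cF^{\mu,r}_{k,\epsilon,\delta}\big)\le(rk/\theta)^{O(1/\theta^2)}\cdot(1+I).
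\]
\end{theorem}

The error $\epsilon+\delta$ is what the players could guarantee if Bob were handed Alice's protocol for free. The theorem is meaningful for every $\epsilon+\delta<1/2$. The degree of the polynomial depends on $\theta$, but it becomes an absolute constant if $\epsilon$ may grow by a constant factor.

\begin{theorem}[Fixed polynomial overhead]\label{th:fixed}
For every distribution $\mu$, positive integers $r,k$, $\theta\in(0,1/2]$ and $\epsilon,\delta\ge0$,
\[
\CCU^{\mu,r}_{3\epsilon+\delta+\theta}\big(\cF^{\mu,r}_{k,\epsilon,\delta}\big)=O\big(r^6\,\theta^{-4}\,(k^3+k^2I)\big).
\]
\end{theorem}

\begin{note}
Keeping exactly $r$ rounds is a strong constraint, since a single round can be worth an exponential amount of communication, even under the uniform distribution \cite{NW}. The players therefore cannot spend a message on asking what the other meant, or on preprocessing a correlated distribution. Every message must accomplish a full round of a protocol that its recipient does not know.
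\end{note}

\paragraph*{A Separation Caused by Interaction}
Our second contribution is that the literal two-way analogue of the theorem of \cite{GKKS} is false. It fails for two rounds and independent uniform inputs. Let $\cU$ denote the uniform distribution.

\begin{theorem}[Superlinear lower bound]\label{th:lb}
For every $\delta\in(0,1/2]$ and infinitely many $k$, there is a class $\cF$ of pairs of functions on binary strings such that
\begin{enumerate}[label=(\roman*)]
\item\label{p:dist} For each $(f,g)\in\cF$, we have $\Delta_{\cU}(f,g)\le\delta$.
\item\label{p:ub} For each $(f,g)\in\cF$, we have $\CC^{\cU,2}_0(f),\CC^{\cU,2}_0(g)\le k$.
\item\label{p:lb} $\CCU^{\cU}_{1/200}(\cF)=\Omega\big(k\cdot\sqrt{\delta\log k}/\log\log k\big)$.
\end{enumerate}
\end{theorem}

Part~\ref{p:lb} allows public coins and any number of rounds. The separations in \cite{GKKS,GS} need either correlated inputs or the absence of public coins. This is unavoidable for them, because their functions have short one-way protocols.

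\begin{note}
Our bounds place the overhead for constant $r\ge2$ between $(\log k)^{1/2-o(1)}$ and a polynomial in $k$, when $I=0$. We do not determine it exactly. The inputs in Theorem~\ref{th:lb} have $O(k\log k)$ bits, so a polynomial separation would need different functions.
\end{note}

\subsection{Implications}

A protocol is normally a convention that both parties know in full, and its description can be exponentially longer than their inputs. Theorem~\ref{th:main} says that, up to a polynomial, it is enough for \emph{one} party to know it. Given public coins, a single convention that depends only on $\mu,r,k$ and $\theta$ serves all functions at once, and it is as quick as the protocol it replaces.

Theorem~\ref{th:lb} points to a cost of uncertainty that is specific to dialogue. In our example, an early message narrows down the topic. Many different messages would do this equally well, but the players cannot cheaply settle on one that both of them understand.

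\section{Overview of Proofs}

\subsection{Overview of Proofs of Theorems~\ref{th:main} and~\ref{th:fixed}}

\paragraph*{Independence instead of agreement.}
Let $\Pi$ be Alice's protocol and $\Pi'$ be Bob's. Neither will be executed on the actual inputs. Suppose that the two transcripts $\Pi(X,Y)$ and $\Pi'(X,Y)$ become independent given Bob's view. Two independent bits that usually agree are nearly constant, so Bob can then predict the output of $\Pi'$. We maintain the following invariant:
\begin{quote}
\emph{After round $t$, the first $t$ messages of $\Pi$ and the first $t$ messages of $\Pi'$ are nearly independent, given the current state and the input of the player who has just listened.}
\end{quote}

\paragraph*{Product distributions.}
The state is a rectangle $A\times B$ that contains the inputs. Only Alice knows $A$ and only Bob knows $B$, but with public coins either player can cheaply point out random elements of his or her own set. On her turn, Alice has samples $y_1,y_2,\dots$ from $B$. She privately runs $t$ rounds of $\Pi$ on each pair $(x,y_j)$, and shrinks $A$ to the inputs that give the same results. She then sends samples from the new $A$.

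By the chain rule, one more such simulated transcript would say little about $\Pi'(X,Y)$. This step is the pinning argument of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}. It concerns a transcript of $\Pi$ on the \emph{wrong} input of Bob. Lemma~\ref{le:switch} combines it with the previous invariant to get independence on the right input, and moves the conditioning from $X$ to $Y$. The loss is additive, which keeps the cost polynomial in $r$. The lemma is in the spirit of the observation of Aho, Ullman and Yannakakis \cite{AUY} that disjoint rectangles are disjoint in their rows or in their columns; see \cite{HJR} for a version under product distributions. Restoring independence after every round is also the theme of the attack of Barak and Mahmoody \cite{BM} on key agreement.

\paragraph*{General distributions.}
Since $\mu$ is known, the players can run in parallel an $r$-round protocol $\Sigma$ that depends only on $\mu$. We choose it so that, for all $t$ simultaneously, the inputs look independent to short $t$-round protocols once the first $t$ messages of $\Sigma$ are given. This is a regularity lemma in the tradition of \cite{FK,Tao,TTV}. It suffices because our invariant at time $t$ never refers to a later message.

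For Theorem~\ref{th:main}, Bob takes $\Pi'$ to be a protocol that predicts $g$ almost as well as any much longer protocol. He finds one by a pigeonhole argument over lengths, as in strong regularity lemmas \cite{AFKS,Tao}.

\subsection{Overview of Proof of Theorem~\ref{th:lb}}

The inputs consist of $K$ pairs $(x_i,y_i)$ of vectors in $\F_2^n$, where $n=\Theta(\log K)$. The context provides a \emph{dictionary} of $n/2$ vectors for each $i$. The function asks whether some $x_i+y_i$ is a sum of $w\approx\sqrt{\delta n}$ dictionary vectors, one from each of $w$ blocks.

If the dictionaries are shared, a pair can usually be dismissed by comparing a few linear forms that vanish on its dictionary. This is similar to the use of hashing in the exists-equal problem \cite{ST}. Replacing about a $\delta/w$ fraction of the dictionary vectors changes the function only slightly, but it changes the valid linear forms.

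We show that dismissing a single pair then reveals $\Omega(w)$ bits of information. As in \cite{GKKS}, we bound a spectral norm with noise in both the context and the input. We pass from this bound to information by a variant of the arguments of \cite{BW,KLLRX}, and we finish with the standard direct-sum method \cite{BJKS,BBCR,BR}.

\paragraph*{Organization of the rest of the paper}
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:translate} describes and analyzes our protocol, and Section~\ref{sec:ub} derives Theorems~\ref{th:main} and~\ref{th:fixed} from it. Theorem~\ref{th:lb} is proved in Section~\ref{sec:lb}. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. We let $a_+\triangleq\max(a,0)$, and we let $\sgn(a)$ be $1$ if $a\ge0$ and $-1$ otherwise. Total variation distance is denoted by $\TV$, and relative entropy by $\KL$. We use Pinsker's inequality in the weak form $\TV(P,Q)^2\le\KL(P\|Q)$. Norms of functions are taken with respect to the uniform distribution.

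In an $r$-round protocol, the \emph{speaker} of round $t$ is Alice if $r-t$ is even and Bob otherwise. The other player is the \emph{listener}. Each message comes from a prefix-free set determined by the earlier rounds. Bob's output is a function of the transcript and of $y$.

\begin{definition}[Conversations]
A \emph{conversation} $\Sigma$ is a deterministic $r$-round protocol without an output. Its \emph{length} is the largest total number of bits sent, and $\Sigma_t(x,y)$ denotes its first $t$ messages ($\Sigma_0$ is empty). A conversation $\Gamma$ \emph{on top of} $\Sigma$ is defined in the same way, except that its behavior in round $t$ may also depend on $\Sigma_{t-1}(x,y)$. The messages of $\Sigma$ do not count towards the length of $\Gamma$.
\end{definition}

Conversations can be run in parallel, and the length of the result is at most the sum of the lengths. If $\Gamma$ is on top of $\Sigma$, then $(\Sigma,\Gamma)$ is an ordinary conversation, so the level sets of $(\Sigma_t,\Gamma_t)$ are rectangles. If $\Gamma$ has length $\ell$, then $\Gamma_t$ takes at most $2^\ell$ values on each level set of $\Sigma_{t-1}$. We write $\Sigma_t$ also for the random variable $\Sigma_t(X,Y)$.

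\begin{definition}[Dependence]
Let $P$ be the law of a triple $(M,M',W)$. Let $P^\perp$ be the law obtained by drawing $W$ as in $P$, and then drawing $M$ and $M'$ independently from their conditional laws given $W$. We set $\dep_P(M;M'\mid W)\triangleq\TV(P,P^\perp)$, and we omit $W$ if it is constant.
\end{definition}

By Pinsker's inequality, $\dep(M;M'\mid W)\le\sqrt{I(M;M'\mid W)}$.

\begin{fact}\label{fa:tv}
Let $P$ and $Q$ be two laws with $\TV(P,Q)\le\eta$.
\begin{enumerate}[label=(\alph*)]
\item If they are laws of $(M,W)$, then $\Ex_{W\sim P}\,\TV\big(P_{M|W},Q_{M|W}\big)\le2\eta$.
\item If they are laws of $(M,M',W)$, then $\TV(P^\perp,Q^\perp)\le3\eta$. Hence $\dep_P(M;M'\mid W)$ and $\dep_Q(M;M'\mid W)$ differ by at most $4\eta$.
\end{enumerate}
\end{fact}
\begin{proof}
The quantity in (a) is the distance between $P$ and $P_WQ_{M|W}$, and both of these are within $\eta$ of $Q$. For (b), the law $P_{M,W}Q_{M'|W}$ is within $2\eta$ of $P^\perp$ by (a), and it is within $\eta$ of $Q^\perp$.
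\end{proof}

For $\Phi:\{\pm1\}^m\to\mathbb R$, let $T_{1-\gamma}\Phi(z)$ be the expected value of $\Phi$ after each coordinate of $z$ is independently resampled with probability $\gamma$.

\begin{fact}[Hypercontractivity; see {\cite[Chapter 9]{OD}}]\label{fa:hyper}
Let $q\ge2$. If $(q-1)(1-\gamma)^2\le1$, then $\|T_{1-\gamma}\Phi\|_q\le\|\Phi\|_2$. If $\Phi$ is a linear form, then $\|\Phi\|_q\le\sqrt{q-1}\,\|\Phi\|_2$.
\end{fact}

\section{Construction of the Translation Protocol}\label{sec:translate}

Let $\Sigma$ be a conversation. For a value $\sigma$ of $\Sigma_t$ that has positive probability, let $p_\sigma$ and $q_\sigma$ be the laws of $X$ and of $Y$ under $\mu$, conditioned on $\Sigma_t=\sigma$. Define
\[
\mu_t\triangleq\sum_\sigma\Pr_\mu[\Sigma_t=\sigma]\cdot(p_\sigma\times q_\sigma).
\]
The distribution $p_\sigma\times q_\sigma$ is supported on the rectangle $\{\Sigma_t=\sigma\}$. Thus $\mu_t$ is obtained from $\mu$ by making the inputs independent given $\Sigma_t$.

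\begin{definition}[Regular conversation]
The conversation $\Sigma$ is \emph{$(\ell,\eta)$-regular} if the following holds for every conversation $\Gamma$ of length at most $\ell$ on top of $\Sigma$, and every $t\in\{0,\dots,r\}$. The laws of $(\Sigma_t,\Gamma_t,X)$ under $\mu$ and under $\mu_t$ are within total variation distance $\eta$, and so are the laws of $(\Sigma_t,\Gamma_t,Y)$.
\end{definition}

\begin{lemma}[Regularity Lemma]\label{le:reg}
For all $\mu,r,\ell$ and $\eta>0$, there is an $(\ell,\eta)$-regular conversation of length at most $r\ell I/\eta^2$.
\end{lemma}

The next lemma is the core of both upper bounds. It says that Bob can predict the outcome of his own conversation almost as well as if he had seen the transcript of Alice's. It makes no assumption that the two are related.

\begin{lemma}[Translation Lemma]\label{le:translate}
Let $k\le k'$ and $1/\eta$ be positive integers, let $\ell\triangleq3rkk'/\eta^2$, and let $\Sigma$ be an $(\ell,\eta)$-regular conversation of length $|\Sigma|$ known to both players. Suppose that Alice is given a conversation $\Pi$ of length at most $k$, and Bob is given a conversation $\Pi'$ of length at most $k'$, both on top of $\Sigma$. Suppose that Bob is also given a $[-1,1]$-valued function $h=h(\Sigma_r,\Pi'_r,Y)$. Then there is a $\{\pm1\}$-valued random variable $\Omega$, determined by the inputs and public coins, with the following properties.
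\begin{enumerate}[label=(\roman*)]
\item\label{t:short} For every fixing of the coins, $\Omega$ is a function of $(\Sigma_r,Z_r,Y)$ for some conversation $Z$ of length at most $rkk'/\eta^2$ on top of $\Sigma$.
\item\label{t:good} For every $[-1,1]$-valued function $u=u(\Sigma_r,\Pi_r,Y)$, we have $\Ex_\mu[\Omega h]\ge\Ex_\mu[uh]-68r\eta$.
\item\label{t:cost} Bob outputs $\Omega$ with probability at least $1-2r\eta$ in an $r$-round public-coin protocol with $|\Sigma|+O(rk'\ell/\eta^2)$ bits. This protocol takes $(\Pi,X)$ as Alice's input and $(\Pi',h,Y)$ as Bob's input.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{le:reg} in Section~\ref{ss:reg}, and Lemma~\ref{le:translate} in Sections~\ref{ss:switch}--\ref{ss:analysis}.

\subsection{Proof of Lemma~\ref{le:reg}}\label{ss:reg}

Let $\Sigma$ be any conversation, let $\Gamma$ be on top of $\Sigma$, and put $W\triangleq(\Sigma_t,\Gamma_t,Y)$. By the definition of $\mu_t$ and the chain rule,
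\[
I_\mu(X;Y\mid\Sigma_t)=\KL(\mu\|\mu_t)=\KL\big(\mu_W\|(\mu_t)_W\big)+\Ex_{W\sim\mu}\,\KL\big(\mu_{X|W}\|(\mu_t)_{X|W}\big).
\]
A product distribution conditioned on a rectangle is a product distribution. Hence $(\mu_t)_{X|W}$ depends only on $(\Sigma_t,\Gamma_t)$. Among all conditional laws with this property, the last term is minimized by $\mu_{X|\Sigma_t,\Gamma_t}$, and the minimum is $I_\mu(X;Y\mid\Sigma_t,\Gamma_t)$. Pinsker's inequality now gives
\begin{equation}\label{eq:drop}
I_\mu(X;Y\mid\Sigma_t)-I_\mu(X;Y\mid\Sigma_t,\Gamma_t)\ge\TV\big(\mu_W,(\mu_t)_W\big)^2.
\end{equation}
By symmetry, the same holds for $W=(\Sigma_t,\Gamma_t,X)$.

Start with the empty conversation $\Sigma$. As long as some $\Gamma$ violates regularity, replace $\Sigma$ by $(\Sigma,\Gamma)$, which still has $r$ rounds. A violation has $t\ge1$, since $\mu$ and $\mu_0$ have the same marginals. Consider the potential $\sum_{t=1}^rI_\mu(X;Y\mid\Sigma_t)$, which starts at $rI$ and is non-negative. By \eqref{eq:drop}, each replacement increases none of its terms and decreases one of them by more than $\eta^2$. So there are at most $rI/\eta^2$ replacements, each adding at most $\ell$ bits. \qed

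\subsection{Changing the Listener}\label{ss:switch}

\begin{lemma}\label{le:switch}
Let $X\sim p$, $Y\sim q$ and $\hat Y\sim q$ be independent. Let $G$ and $G'$ be functions whose level sets are rectangles, and put $M=G(X,Y)$, $M'=G'(X,Y)$ and $\hat M=G(X,\hat Y)$. Then
\[
\dep(M;M'\mid Y)\le\dep(M;M'\mid X)+\dep(\hat M;M').
\]
\end{lemma}
\begin{proof}
For a level set $A\times B$ of $G$ and a level set $A'\times B'$ of $G'$, put
\[
a=p(A\cap A'),\qquad a^*=p(A)p(A'),\qquad b=q(B\cap B'),\qquad b^*=q(B)q(B').
\]
All sums below range over such pairs of level sets. Given $Y=y$, the corresponding pair of values of $(M,M')$ has probability $a\cdot\one[y\in B\cap B']$. The product of the two marginal probabilities is $a^*\cdot\one[y\in B\cap B']$. This and the symmetric computation give
\[
\dep(M;M'\mid Y)=\sum b\,(a-a^*)_+,\qquad\dep(M;M'\mid X)=\sum a\,(b-b^*)_+.
\]
The pair $(\hat M,M')$ takes these values with probability $ab^*$, and the product of its marginal probabilities is $a^*b^*$. Hence $\dep(\hat M;M')=\sum b^*(a-a^*)_+$. The lemma follows by summing the inequality
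\[
b\,(a-a^*)_+\le a\,(b-b^*)_++b^*(a-a^*)_+.\qedhere
\]
\end{proof}

\subsection{Description of the Protocol}\label{ss:desc}

Protocol~\ref{alg} is the \emph{ideal} version of our protocol, in which the positions sent in Step 4 may be arbitrarily large. We let $\Omega$ be its output. The positions are capped in the proof of Part~\ref{t:cost}.

\begin{algorithm}[H]
\caption{The translation protocol}\label{alg}
\textbf{Parameters.} For $t\in[r]$, let $m_t=k'/\eta^2$ if Alice speaks in round $t$, and $m_t=k/\eta^2$ if Bob does.

\smallskip
\textbf{Public coins} (all independent).
\begin{itemize}[nosep]
\item For $t\in[r]$, a uniformly random $J_t\in\{0,\dots,m_t-1\}$. We also set $J_{r+1}=1/\eta^2$.
\item For $t\in\{0,\dots,r\}$, each value $\sigma$ of $\Sigma_t$ of positive probability, and each $j\ge1$, an infinite \emph{stream} $(t,\sigma,j)$ of i.i.d.\ elements. They are drawn from $p_\sigma$ if $r-t$ is even, and from $q_\sigma$ otherwise.
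\end{itemize}

\smallskip
\textbf{Initialization.} Alice sets $A_0=\cX$ and Bob sets $B_0=\cY$. For $j\le J_1$, the $j$th \emph{sample of round $0$} is the first element of stream $(0,\Sigma_0,j)$. This needs no communication.

\smallskip
\textbf{Round $t$, if Alice speaks.} Let $y_1,\dots,y_{J_t}$ be the samples of round $t-1$.
\begin{enumerate}[nosep]
\item Alice sends the $t$th message of $\Sigma$.
\item She computes $z_t=(\Pi_t(X,y_j))_{j\le J_t}$, which she does \emph{not} send.
\item She sets $A_t=\{x\in A_{t-1}:(\Pi_t(x,y_j))_{j\le J_t}=z_t\}$. Bob keeps $B_t=B_{t-1}$.
\item For each $j\le J_{t+1}$, she sends the position of the first element of stream $(t,\Sigma_t,j)$ that lies in $A_t$. This element is the $j$th \emph{sample of round $t$}.
\end{enumerate}

\smallskip
\textbf{Round $t$, if Bob speaks.} The same with the roles exchanged, and with $z_t=(\Pi'_t(x_j,Y))_{j\le J_t}$.

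\smallskip
\textbf{Output.} Bob computes the average $\hat h$ of $h(\Sigma_r,\Pi'_r(x_j,Y),Y)$ over the $1/\eta^2$ samples $x_j$ of round $r$. He outputs $\Omega=\sgn(\hat h)$.
\end{algorithm}

If a required sample does not exist, we let all later $z_t$ be empty and put $\Omega=1$. The sets $A_t$ and $B_t$ always contain the inputs. So this event has probability $0$ under $\mu$, and also under $\mu_t$ during the first $t$ rounds.

\subsection{Analysis of the Protocol}\label{ss:analysis}

Fix $\Pi$, $\Pi'$ and $h$, and write $Z_t\triangleq(z_1,\dots,z_t)$.

\begin{proof}[Proof of Part~\ref{t:short} of Lemma~\ref{le:translate}]
Fix the coins. By induction on $t$, the pair $(\Sigma_t,Z_t)$ determines $A_t$, $B_t$ and the samples of round $t$. Therefore $z_t$ is a function of $(\Sigma_{t-1},Z_{t-1})$ and the speaker's input. In other words, the values $z_t$ are the messages of a conversation $Z$ on top of $\Sigma$. (Neither player knows this conversation; it is used only in the analysis.)

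If Alice speaks in round $t$, then each pair $(X,y_j)$ lies in the same level set of $\Sigma_{t-1}$ as $(X,Y)$. So $z_t$ can be written with $J_tk\le kk'/\eta^2$ bits. The same bound holds if Bob speaks. Finally, $\hat h$ is determined by $(\Sigma_r,Z_r,Y)$.
\end{proof}

Let $S_{t,j}$ be the collection of the streams $(t,\sigma,j)$ over all $\sigma$. The coins that are newly needed to define $z_t$ are $R_t\triangleq(J_t,S_{t-1,1},\dots,S_{t-1,J_t})$. The \emph{state} after round $t$ is
\[
V_t\triangleq(R_1,\dots,R_t,\Sigma_t,Z_t).
\]
A subscript $\mu$ or $\mu_t$ indicates the law of the inputs; the coins are always independent of the inputs. We record three properties of the state.
\begin{enumerate}[label=(V\arabic*)]
\item\label{v:fresh} $V_t$ is a function of $V_{t-1}$, $R_t$ and the speaker's input, and $R_t$ is independent of $(V_{t-1},X,Y)$.
\item\label{v:prod} Under $\mu_t$ and given $V_t$, the inputs are independent, with laws $p_{\Sigma_t}(\cdot\mid A_t)$ and $q_{\Sigma_t}(\cdot\mid B_t)$. Indeed, the inputs consistent with $V_t$ are those in $A_t\times B_t$ that have the given value of $\Sigma_t$.
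\item\label{v:reg} The laws of $(\Pi_t,\Pi'_t,V_t,X)$ under $\mu$ and $\mu_t$ are within $\eta$, and so are the laws of $(\Pi_t,\Pi'_t,V_t,Y)$. To see this, fix the coins and apply regularity to $(Z,\Pi,\Pi')$, whose length is at most $rkk'/\eta^2+k+k'\le\ell$. Then average over the coins.
\end{enumerate}

Our invariant is measured by
\[
d_t\triangleq\begin{cases}\dep_\mu(\Pi_t;\Pi'_t\mid V_t,Y)&\text{if $r-t$ is even,}\\ \dep_\mu(\Pi_t;\Pi'_t\mid V_t,X)&\text{if $r-t$ is odd.}\end{cases}
\]
Note that $d_0=0$, because $\Pi_0$ is constant.

\begin{lemma}\label{le:step}
For every $t\in[r]$, we have $d_t\le d_{t-1}+29\eta$.
\end{lemma}
\begin{proof}
Assume that Alice speaks in round $t$; the other case is symmetric. Put $M=\Pi_t(X,Y)$ and $M'=\Pi'_t(X,Y)$. Let $P$ and $Q$ be the laws of the triple $(M,M',(V_t,X))$ under $\mu$ and under $\mu_t$, respectively. By \ref{v:reg}, $\TV(P,Q)\le\eta$.

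\emph{Step 1: the old invariant.} Given $(V_{t-1},X)$, the variables $M$ and $\Pi_{t-1}$ determine each other, and so do $M'$ and $\Pi'_{t-1}$. By \ref{v:fresh}, conditioning further on $V_t$ does not change their joint law. Hence $\dep_P(M;M'\mid V_t,X)=d_{t-1}$, and Fact~\ref{fa:tv}(b) gives
\begin{equation}\label{eq:old}
\dep_Q(M;M'\mid V_t,X)\le d_{t-1}+4\eta.
\end{equation}

\emph{Step 2: pinning.} In this step we work under $\mu$, and we abbreviate $J=J_t$ and $S_j=S_{t-1,j}$. For every $j\le m_t$, let $y_j$ be the first element of stream $(t-1,\Sigma_{t-1},j)$ that lies in $B_{t-1}$, and let $N_j=\Pi_t(X,y_j)$. Only the first $J$ of these are used in the protocol. By the chain rule,
\[
\sum_{j=1}^{m_t}I\big(M';S_j,N_j\mid V_{t-1},\Sigma_t,S_{<j},N_{<j}\big)\le H(M'\mid\Sigma_t)\le k'.
\]
The index $J$ is uniform and independent of all variables in this display. The state $V_t$ consists of $(V_{t-1},\Sigma_t,J,S_{\le J},N_{\le J})$. Thus $N\triangleq N_{J+1}$ satisfies $I(M';N\mid V_t)\le k'/m_t=\eta^2$, and so
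\begin{equation}\label{eq:pin}
\dep_\mu(N;M'\mid V_t)\le\eta.
\end{equation}

\emph{Step 3: the simulated transcript has nearly the right law.} Let $P^*$ be the law of $(N,M',(V_t,X))$ under $\mu$. Given $(V_t,X,Y)$, the element $y_{J+1}$ has law $q_{\Sigma_{t-1}}(\cdot\mid B_{t-1})$. So in $P^*$, as in $P^\perp$, the first two coordinates are independent given the third. The two laws differ only in the conditional law of the first coordinate:
\begin{itemize}[nosep]
\item in $P^*$, it is the law of $\Pi_t$ given $(V_{t-1},X)$ under $\mu_{t-1}$, by \ref{v:prod};
\item in $P^\perp$, it is the law of $\Pi_t$ given $(V_{t-1},X)$ under $\mu$, by \ref{v:fresh}.
\end{itemize}
Since $\Pi_t$ is a function of $(\Pi_{t-1},V_{t-1},X)$, property \ref{v:reg} for round $t-1$ and Fact~\ref{fa:tv}(a) give $\TV(P^*,P^\perp)\le2\eta$. By Fact~\ref{fa:tv}(b), $\TV(P^\perp,Q^\perp)\le3\eta$. Therefore $P^*$ and $Q^\perp$ are within $5\eta$, and they remain so when $X$ is discarded. Applying Fact~\ref{fa:tv}(b) to \eqref{eq:pin}, we get
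\begin{equation}\label{eq:new}
\dep_{Q^\perp}(M;M'\mid V_t)\le\eta+4\cdot5\eta=21\eta.
\end{equation}

\emph{Step 4: changing the listener.} Under $\mu_t$ and given $V_t$, the inputs are independent and lie in one level set of $\Sigma_t$. Inside this rectangle, the level sets of $\Pi_t$ and of $\Pi'_t$ are rectangles. So Lemma~\ref{le:switch} applies for each value of $V_t$. The pair $(\hat M,M')$ in that lemma is distributed as $(M,M')$ is under $Q^\perp$ given $V_t$. Averaging over $V_t$, and using \eqref{eq:old} and \eqref{eq:new},
\[
\dep_{\mu_t}(M;M'\mid V_t,Y)\le d_{t-1}+25\eta.
\]
By \ref{v:reg} and Fact~\ref{fa:tv}(b), the left-hand side is within $4\eta$ of $d_t$.
\end{proof}

\begin{proof}[Proof of Part~\ref{t:good} of Lemma~\ref{le:translate}]
Let $\bar h=\Ex_\mu[h\mid V_r,Y]$ and $\bar u=\Ex_\mu[u\mid V_r,Y]$. Lemma~\ref{le:step} gives $d_r\le29r\eta$. Since $|uh|\le1$,
\[
\Ex_\mu[uh]\le\Ex_\mu[\bar u\bar h]+2d_r\le\Ex_\mu|\bar h|+58r\eta.
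\]
Given $(V_r,Y)$, the estimate $\hat h$ is an average of $1/\eta^2$ independent $[-1,1]$-valued variables. By \ref{v:prod}, each has mean $\tilde h\triangleq\Ex_{\mu_r}[h\mid V_r,Y]$. Hence $\Ex_\mu|\hat h-\tilde h|\le\eta$. By \ref{v:reg} and Fact~\ref{fa:tv}(a), we also have $\Ex_\mu|\tilde h-\bar h|\le4\eta$.

The output $\Omega$ depends only on $(V_r,Y)$ and on the streams of round $r$, which are independent of $(V_r,X,Y)$. Moreover, $\sgn(\hat h)\,\bar h\ge|\bar h|-2|\hat h-\bar h|$ always holds. Therefore
\[
\Ex_\mu[\Omega h]=\Ex_\mu[\sgn(\hat h)\,\bar h]\ge\Ex_\mu|\bar h|-10\eta\ge\Ex_\mu[uh]-68r\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Part~\ref{t:cost} of Lemma~\ref{le:translate}]
In Protocol~\ref{alg}, Alice uses only $(\Pi,X)$ and Bob uses only $(\Pi',h,Y)$, apart from the coins and the messages. Each round has at most $m\triangleq k'/\eta^2$ samples. We cap every position at $2^\ell m/\eta^2$, and a speaker who cannot comply sends an arbitrary position. A position then takes $O(\ell)$ bits, and the total communication is $|\Sigma|+O(rm\ell)$.

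It remains to bound the probability that the ideal protocol exceeds the cap. Consider a round $t$ in which Alice speaks; Bob's rounds are symmetric. Condition on $R_1,\dots,R_t$ and on $\Sigma_t=\sigma$. Then $X\sim p_\sigma$, and $A_t$ is one of at most $2^\ell$ fixed sets. Since $X\in A_t$, a union bound over these sets shows that $p_\sigma(A_t)<\eta2^{-\ell}$ with probability at most $\eta$. Otherwise each position has expectation at most $2^\ell/\eta$, and it exceeds the cap with probability at most $\eta/m$ by Markov's inequality. So each round fails with probability at most $2\eta$.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:fixed}}\label{sec:ub}

In this section Boolean values are written as $\pm1$, so that $\Pr[a\ne b]=(1-\Ex[ab])/2$. An ordinary protocol is regarded as a conversation on top of $\Sigma$ that ignores $\Sigma$. We begin with the simpler of the two theorems.

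\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Put $\eta=1/\lceil36r/\theta\rceil$, $k'=k$ and $\ell=3rk^2/\eta^2$, and let $\Sigma$ be given by Lemma~\ref{le:reg}. Alice picks an $r$-round $k$-bit protocol $\Pi$ for $f$ with error at most $\epsilon$, and Bob picks such a protocol $\Pi'$ for $g$. Let $u$ and $h$ be their outputs, so that $\Pr[u\ne h]\le2\epsilon+\delta$.

The players run the protocol of Lemma~\ref{le:translate}. By Part~\ref{t:good}, $\Pr[\Omega\ne h]\le2\epsilon+\delta+34r\eta$. Adding $\Pr[h\ne g]\le\epsilon$ and the failure probability $2r\eta$, the error is at most $3\epsilon+\delta+\theta$. The communication is
\[
r\ell I/\eta^2+O(rk\ell/\eta^2)=O\big(r^2\eta^{-4}(k^3+k^2I)\big)=O\big(r^6\theta^{-4}(k^3+k^2I)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\eta=1/\lceil72r/\theta\rceil$ and $L=\lceil4/\theta^2\rceil$. Define $k_0=k$ and $k_{i+1}=3rkk_i/\eta^2$. Let $\Sigma$ be the $(k_L,\eta)$-regular conversation given by Lemma~\ref{le:reg}. For a conversation $\Lambda$ on top of $\Sigma$, let
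\[
h_\Lambda\triangleq\Ex_\mu[g\mid\Sigma_r,\Lambda_r,Y].
\]
Let $\mathcal E_i$ be the maximum of $\Ex_\mu[h_\Lambda^2]$ over all such $\Lambda$ of length at most $k_i$. Then $0\le\mathcal E_0\le\dots\le\mathcal E_L\le1$.

The players publicly choose a uniformly random $i\in\{0,\dots,L-1\}$. Bob, who knows $g$, picks a conversation $\Pi'$ attaining $\mathcal E_i$ and sets $h=h_{\Pi'}$, taking it to be $0$ on arguments of probability zero. The players then run the protocol of Lemma~\ref{le:translate} with $k'=k_i$. The communication is $O(r\eta^{-2}k_L^2(1+I))=(rk/\theta)^{O(1/\theta^2)}(1+I)$.

Let $u$ be the output of Alice's protocol $\Pi$. Fix $i$ and the remaining coins, and let $Z$ be as in Part~\ref{t:short}. The conversation $\Lambda=(Z,\Pi,\Pi')$ has length at most $k_{i+1}$, and it refines $\Pi'$. By the Pythagorean theorem,
\[
\Ex_\mu[(h_\Lambda-h)^2]=\Ex_\mu[h_\Lambda^2]-\Ex_\mu[h^2]\le\mathcal E_{i+1}-\mathcal E_i.
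\]
Each $v\in\{u,\Omega\}$ is a $\pm1$-valued function of $(\Sigma_r,\Lambda_r,Y)$. Hence
\[
\big|\Ex_\mu[v(g-h)]\big|=\big|\Ex_\mu[v(h_\Lambda-h)]\big|\le\sqrt{\mathcal E_{i+1}-\mathcal E_i}.
\]
By concavity, the average of the right-hand side over $i$ is at most $1/\sqrt L$. We now average over all coins and use Part~\ref{t:good} to obtain
\[
\Ex[\Omega g]\ge\Ex[\Omega h]-1/\sqrt L\ge\Ex[uh]-68r\eta-1/\sqrt L\ge\Ex[ug]-68r\eta-2/\sqrt L.
\]
Including the failure probability $2r\eta$, Bob errs with probability at most
\[
\Delta_\mu(\Pi,g)+36r\eta+1/\sqrt L\le\Delta_\mu(\Pi,g)+\theta.
\]
For $(f,g)\in\cF^{\mu,r}_{k,\epsilon,\delta}$, Alice uses a protocol $\Pi$ with $\Delta_\mu(\Pi,f)\le\epsilon$. Then $\Delta_\mu(\Pi,g)\le\epsilon+\delta$.
\end{proof}

\section{Construction for the Lower Bound}\label{sec:lb}

We now define the functions used in Theorem~\ref{th:lb}. Let $w\ge100$ be an integer, and set
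\[
\gamma\triangleq\frac{\delta}{500w},\qquad b\triangleq2^{\lceil\log(12/\gamma)\rceil},\qquad n\triangleq2wb,\qquad K\triangleq\frac{2^{n-1}}{b^w},\qquad c\triangleq\lceil2\log n\rceil,\qquad k\triangleq(c+3)K.
\]
Since $b^w$ is a power of two that is at most $2^{n/2}$, the number $K$ is an integer, and
\begin{equation}\label{eq:params}
\log k=\Theta(n)=\Theta(w^2/\delta),\qquad K=\Theta(k/\log\log k).
\end{equation}
Note also that $n\ge12000/\delta$.

A \emph{dictionary} is an array $U=(u_{j,a})_{j\in[w],a\in[b]}$ of vectors in $\F_2^n$. For $e\in[b]^w$, let $U(e)\triangleq\sum_{j}u_{j,e_j}$, and let $E(U)\triangleq\{U(e):e\in[b]^w\}$. The set $E(U)$ has density at most $1/(2K)$ in $\F_2^n$. The vectors of $U$ span at most $n/2\le n-c$ dimensions, so we can fix a surjective linear map $H_U:\F_2^n\to\F_2^c$ that vanishes on all of them.

The inputs are $x,y\in(\F_2^n)^K$, and we call each $i\in[K]$ a \emph{slot}. For a sequence of dictionaries $\bU=(U_1,\dots,U_K)$, define
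\[
F_{\bU}(x,y)\triangleq\one\big[x_i+y_i\in E(U_i)\text{ for some }i\in[K]\big].
\]
Slot $i$ \emph{survives} if $H_{U_i}x_i=H_{U_i}y_i$. Let $f_{\bU}(x,y)$ be $F_{\bU}(x,y)$ if at most $K/n$ slots survive, and $0$ otherwise. On uniform inputs, the expected number of surviving slots is at most $K/n^2$. By Markov's inequality,
\begin{equation}\label{eq:fF}
\Delta_{\cU}(f_{\bU},F_{\bU})\le1/n.
\end{equation}
Our function class is
\[
\cF\triangleq\{(f_{\bU},f_{\bU'}):\Delta_{\cU}(f_{\bU},f_{\bU'})\le\delta\},
\]
so Part~\ref{p:dist} of Theorem~\ref{th:lb} holds by definition.

\begin{proof}[Proof of Part~\ref{p:ub} of Theorem~\ref{th:lb}]
Bob sends $H_{U_i}y_i$ for every $i$. Alice replies with one bit saying whether at most $K/n$ slots survive. If so, she adds the set of surviving slots ($K$ bits) and her vectors in those slots (at most $K$ bits). Every slot with $x_i+y_i\in E(U_i)$ survives, so Bob can now compute $f_{\bU}(x,y)$.
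\end{proof}

For Part~\ref{p:lb}, we consider a problem on a single slot in the standard model. Alice's input is $A=(U,x)$ and Bob's input is $B=(U',y)$. The dictionary $U$ is uniformly random. The dictionary $U'$ is obtained by independently resampling each vector of $U$ with probability $\gamma$. The vectors $x,y\in\F_2^n$ are chosen in one of two ways.
\begin{itemize}
\item In the \emph{null} distribution $\nu$, they are uniform and independent of each other and of the dictionaries.
\item In the \emph{planted} distribution $\nu'$, we pick $y\in\F_2^n$ and $e\in[b]^w$ uniformly and independently, and set $x=y+U'(e)$.
\end{itemize}
The \emph{information cost under $\nu$} of a protocol with public coins $R$ and transcript $\Theta$ is $I(\Theta;A\mid B,R)+I(\Theta;B\mid A,R)$, where $(A,B)\sim\nu$. Private coins are allowed, and the output bit is regarded as part of the transcript.

\begin{lemma}\label{le:slot}
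If a protocol satisfies $\Pr_\nu[\text{output }0]-\Pr_{\nu'}[\text{output }0]\ge0.3$, then its information cost under $\nu$ is at least $(w-16)/5$.
\end{lemma}

We prove Lemma~\ref{le:slot} in Sections~\ref{ss:spec} and~\ref{ss:slot}, and deduce Part~\ref{p:lb} in Section~\ref{ss:sum}.

\subsection{A Spectral Bound}\label{ss:spec}

\begin{lemma}\label{le:spec}
For all real functions $\phi$ and $\psi$,
\[
\big|\Ex_{\nu'}[\phi(A)\psi(B)]-\Ex_\nu[\phi(A)\psi(B)]\big|\le2^{-w}\|\phi\|_2\|\psi\|_2.
\]
\end{lemma}
\begin{proof}
For $s\in\F_2^n$, let $\chi_s(x)=(-1)^{\langle s,x\rangle}$. Expand $\phi(U,x)=\sum_s\phi_s(U)\chi_s(x)$ and $\psi(U',y)=\sum_s\psi_s(U')\chi_s(y)$. Averaging over $y$ and $e$ gives
\[
\Ex_{\nu'}[\phi\psi]=\sum_s\Ex\big[\phi_s(U)\psi_s(U')D_s(U')\big],\qquad\text{where }D_s(U')\triangleq\prod_{j=1}^w\Big(\frac1b\sum_{a=1}^b\chi_s(u'_{j,a})\Big).
\]
The term $s=0$ equals $\Ex_\nu[\phi\psi]$. We show that each other term is at most $2^{-w}\|\phi_s\|_2\|\psi_s\|_2$ in absolute value. The lemma then follows from the Cauchy--Schwarz inequality and Parseval's identity.

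Fix $s\ne0$. Let $z,z'\in\{\pm1\}^{wb}$ be the values of $\chi_s$ on the vectors of $U$ and $U'$. Both strings are uniform, and each is distributed as a $\gamma$-resampled copy of the other. The factor $D_s(U')$ is a function $D(z')$ of $z'$ alone. Put
\[
\Phi(z)=\Ex[\phi_s(U)^2\mid z]^{1/2},\qquad\Psi(z')=\Ex[\psi_s(U')^2\mid z']^{1/2},
\]
so that $\|\Phi\|_2=\|\phi_s\|_2$ and $\|\Psi\|_2=\|\psi_s\|_2$. Condition on $z$, $z'$ and the set of resampled positions. Then $U$ is uniform among the dictionaries consistent with $z$, and $U'$ is uniform among those consistent with $z'$. By Cauchy--Schwarz under this conditioning, followed by H\"older's inequality,
\begin{align*}
\big|\Ex[\phi_s(U)\psi_s(U')D_s(U')]\big|&\le\Ex\big[\Phi(z)\,\Psi(z')\,|D(z')|\big]=\Ex\big[(T_{1-\gamma}\Phi)\cdot\Psi\cdot|D|\big]\\
&\le\|T_{1-\gamma}\Phi\|_{2+2\gamma}\cdot\|\Psi\|_2\cdot\|D\|_{2+2/\gamma}.
\end{align*}
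Since $(1+2\gamma)(1-\gamma)^2\le1$, Fact~\ref{fa:hyper} bounds the first factor by $\|\Phi\|_2$. The function $D$ is a product of $w$ independent linear forms, each of $2$-norm $b^{-1/2}$. By Fact~\ref{fa:hyper} again,
\[
\|D\|_{2+2/\gamma}\le\Big(\frac{1+2/\gamma}{b}\Big)^{w/2}\le\Big(\frac{3}{\gamma b}\Big)^{w/2}\le2^{-w}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{le:slot}}\label{ss:slot}

Braverman and Weinstein \cite{BW} showed that small discrepancy forces large information cost. Here the information is measured only under $\nu$, so we give a direct argument. We claim that a protocol with information cost $\kappa$ under $\nu$ satisfies, for every $\tau>0$,
\begin{equation}\label{eq:gap}
\Pr_\nu[\text{output }0]-\Pr_{\nu'}[\text{output }0]\le\frac{\kappa+2}{\tau}+2^{\tau+2-w}.
\end{equation}
Taking $\tau=w-6$ gives $(\kappa+2)/(w-6)\ge0.3-1/16>1/5$, which implies the lemma.

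Both sides of \eqref{eq:gap} are averages over the public coins, so we may assume that there are none. The probability of a transcript $\pi$ on inputs $(A,B)$ then factors as $\alpha_\pi(A)\beta_\pi(B)$, with both factors in $[0,1]$. Put
\[
\bar\beta_\pi(A)=\Ex_\nu[\beta_\pi(B)\mid A],\qquad\bar\alpha_\pi(B)=\Ex_\nu[\alpha_\pi(A)\mid B].
\]
Under $\nu$, the law of $\Theta$ given $A$ is $\alpha_\pi\bar\beta_\pi$, and its law given $B$ is $\bar\alpha_\pi\beta_\pi$. Thus
\[
I(\Theta;B\mid A)=\Ex_\nu\log(\beta_\Theta/\bar\beta_\Theta),\qquad I(\Theta;A\mid B)=\Ex_\nu\log(\alpha_\Theta/\bar\alpha_\Theta).
\]
Call an execution \emph{typical} if both logarithms are at most $\tau$. The negative part of a log-likelihood ratio has expectation at most $1$, because $v\log(1/v)\le1$ for $v\in(0,1]$. By Markov's inequality applied to the positive parts, an execution under $\nu$ is atypical with probability at most $(\kappa+2)/\tau$.

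For each transcript $\pi$ with output $0$, and all integers $i,j\ge0$, define
\begin{align*}
\phi_{\pi,i,j}(A)&=2^{(i-j)/2}\,\alpha_\pi(A)\cdot\one\big[2^{-i-1}<\alpha_\pi(A)\le2^{-i}\ \text{ and }\ 2^{-j}\le2^{\tau+1}\bar\beta_\pi(A)\big],\\
\psi_{\pi,i,j}(B)&=2^{(j-i)/2}\,\beta_\pi(B)\cdot\one\big[2^{-j-1}<\beta_\pi(B)\le2^{-j}\ \text{ and }\ 2^{-i}\le2^{\tau+1}\bar\alpha_\pi(B)\big].
\end{align*}
Let $G(A,B)=\sum_{\pi,i,j}\phi_{\pi,i,j}(A)\psi_{\pi,i,j}(B)$. Each $\pi$ contributes either $\alpha_\pi(A)\beta_\pi(B)$ or $0$ to this sum, and it contributes the former whenever the execution is typical. Hence
\begin{equation}\label{eq:sandwich}
\Pr[\text{output $0$ and typical}\mid A,B]\le G(A,B)\le\Pr[\text{output }0\mid A,B].
\end{equation}
For fixed $A$ and $\pi$, at most one $i$ gives a non-zero $\phi_{\pi,i,j}(A)$, and it satisfies $2^i\alpha_\pi(A)\le1$. Summing a geometric series over $j$, we get that for every $A$,
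\[
\sum_{\pi,i,j}\phi_{\pi,i,j}(A)^2\le\sum_\pi\alpha_\pi(A)\sum_{j:\,2^{-j}\le2^{\tau+1}\bar\beta_\pi(A)}2^{-j}\le2^{\tau+2}\sum_\pi\alpha_\pi(A)\bar\beta_\pi(A)\le2^{\tau+2}.
\]
The same bound holds for the functions $\psi_{\pi,i,j}$. By Lemma~\ref{le:spec} and Cauchy--Schwarz,
\[
\big|\Ex_{\nu'}G-\Ex_\nu G\big|\le2^{-w}\sum_{\pi,i,j}\|\phi_{\pi,i,j}\|_2\|\psi_{\pi,i,j}\|_2\le2^{\tau+2-w}.
\]
Together with \eqref{eq:sandwich}, this proves \eqref{eq:gap}. \qed

\subsection{Proof of Part~\ref{p:lb} of Theorem~\ref{th:lb}}\label{ss:sum}

Suppose that a public-coin protocol computes $\cF$ with error $1/200$ using $C$ bits. Draw $K$ independent slots $(A_i,B_i)=((U_i,x_i),(U'_i,y_i))$ from $\nu$. Run the protocol on $(f_{\bU},x)$ and $(f_{\bU'},y)$, stopping it after $C$ bits if necessary.

\paragraph*{The protocol computes $F_{\bU'}$.}
For each $i$ and $e$, we have $U_i(e)\ne U'_i(e)$ with probability at most $w\gamma$. Therefore
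\[
\Ex\,\Delta_{\cU}(F_{\bU},F_{\bU'})\le\sum_{i=1}^K\frac{\Ex\,|E(U_i)\,\triangle\,E(U'_i)|}{2^n}\le\frac{K\cdot2w\gamma b^w}{2^n}=\frac\delta{500}.
\]
By \eqref{eq:fF}, $\Ex\,\Delta_{\cU}(f_{\bU},f_{\bU'})\le\delta/500+2/n\le\delta/400$. So $(f_{\bU},f_{\bU'})\notin\cF$ with probability at most $1/400$. The output thus differs from $F_{\bU'}(x,y)$ with probability at most $1/200+1/400+1/n\le1/100$. Fix the coins so that this still holds. Since $\Pr[F_{\bU'}=1]\le1/2$, the resulting deterministic protocol outputs $0$ with probability at least $0.49$ under $\nu^K$.

\paragraph*{The protocol detects a planted slot.}
Let $\nu^*$ be the distribution in which one uniformly chosen slot is drawn from $\nu'$ and the others from $\nu$. Its density with respect to $\nu^K$ is $\rho=\frac1K\sum_i\rho_i$, where $\rho_i=2^n\Pr_e[U'_i(e)=x_i+y_i]$. Under $\nu^K$, the $\rho_i$ are independent and have mean $1$. For $e\ne e'$, the vector $U'_i(e)+U'_i(e')$ is uniform, so
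\[
\Ex[\rho_i^2]=2^n\Pr_{U'_i,e,e'}[U'_i(e)=U'_i(e')]\le2^nb^{-w}+1=2K+1.
\]
It follows that $\Ex[\rho^2]\le3$. Also, $\rho=0$ whenever $F_{\bU'}=0$. By Cauchy--Schwarz,
\[
\Pr_{\nu^*}[\text{output }0]=\Ex_{\nu^K}\big[\rho\cdot\one[\text{output $0$ and }F_{\bU'}=1]\big]\le\sqrt{3/100}<0.18.
\]

\paragraph*{Reduction to a single slot.}
We use the embedding of \cite{BBCR,BR}. Given a single-slot input $(A,B)$, the players publicly choose a uniform $i\in[K]$ and set $(A_i,B_i)=(A,B)$. They publicly sample $A_{<i}$ and $B_{>i}$ from their marginals under $\nu$. Alice privately samples $A_{>i}$ conditioned on $B_{>i}$, and Bob privately samples $B_{<i}$ conditioned on $A_{<i}$. They then run the $K$-slot protocol, and Bob announces the output.

The $K$ slots have law $\nu^K$ if $(A,B)\sim\nu$, and law $\nu^*$ if $(A,B)\sim\nu'$. Since $0.49-0.18>0.3$, Lemma~\ref{le:slot} applies to this protocol.

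To bound its information cost, let $\Theta$ be the transcript, which has at most $C+1$ bits. Under $\nu^K$, the variable $B_{<i}$ is independent of $A_i$ given $(A_{<i},B_{\ge i})$. Hence
\[
\sum_{i=1}^KI(\Theta;A_i\mid A_{<i},B_{\ge i})\le\sum_{i=1}^KI(\Theta;A_i\mid A_{<i},B_1,\dots,B_K)\le H(\Theta)\le C+1.
\]
Symmetrically, $\sum_iI(\Theta;B_i\mid A_{\le i},B_{>i})\le C+1$. So the information cost under $\nu$ is at most $2(C+1)/K$, and Lemma~\ref{le:slot} gives $C+1\ge K(w-16)/10$. By \eqref{eq:params},
\[
C=\Omega(Kw)=\Omega\Big(k\cdot\frac{\sqrt{\delta\log k}}{\log\log k}\Big).
\]
Letting $w$ grow gives infinitely many values of $k$. \qed

\section{Open Questions}\label{sec:open}

The main quantitative question is the true overhead on product distributions. For constant $r\ge2$, is $k\cdot\mathrm{polylog}(k)$ communication always enough? It would also be good to know whether the error guarantee of Theorem~\ref{th:main} can be achieved with a polynomial whose degree does not depend on $\theta$.

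Our protocol relies on two things being shared exactly. It uses perfect public coins to point at elements of exponentially small sets, and it uses the common knowledge of $\mu$ to choose $\Sigma$. For one-way protocols on product distributions, Ghazi and Sudan \cite{GS} showed that the imperfectly shared randomness of \cite{CGMS} suffices. Does it suffice for $r\ge2$? And can interaction survive when the players are also uncertain about a non-product distribution $\mu$?

\end{document}
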